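\documentclass{llncs}
\usepackage{amsmath,amsfonts}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{A Short Proof that Planar Laman Graphs are L-Contact Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Kobourov, Ueckerdt, and Verbeek proved that a graph has a proper contact representation by axis-aligned L-shapes exactly when it is a planar Laman graph, and that such a representation on the $n\times n$ grid can be found in $\mathcal{O}(n^2)$ time. We give a short, self-contained proof of this theorem.
\medskip

By contracting edges we find a vertex order in which separating the earlier from the later neighbors of each vertex turns the graph into a tree. We draw this tree with horizontal and vertical segments and then reconnect the two halves of each vertex. Counting the turns around one face shows that each connection straightens to a single bend.
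\end{abstract}

\section{Introduction}\label{sec:introduction}

In a \emph{contact representation} of a graph, the vertices are non-crossing shapes in the plane, and two shapes touch exactly when their vertices are adjacent. An axis-aligned L has two ends with which to touch other shapes, so the natural candidates for representations by L's are planar graphs with about $2n$ edges on $n$ vertices. Kobourov, Ueckerdt, and Verbeek~\cite{KUV13} showed that the graphs with a \emph{proper} L-contact representation are the planar Laman graphs, that is, the planar graphs that are generically minimally rigid in the plane.

Their proof maintains an \emph{angular tree} along a planar Henneberg construction, repairing it by flips. From this tree it derives a separating decomposition, an angle labeling, an edge labeling, a type for every L, and two systems of inequalities. Case analyses then show that the inequalities are solvable and that the resulting shapes do not cross.

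We keep the angular tree and replace both halves of the argument. The tree is read off a vertex order, which comes from an induction that needs neither an embedding nor repairs. The L's are then drawn directly from the tree. The drawing is crossing-free at all times, and we never have to determine which way an L points. From the theory of plane graphs we use only textbook facts: Euler's formula, the duality of spanning trees, and the fact that a simple rectilinear polygon, traversed counterclockwise, has four more left turns than right turns.

\smallskip
\noindent{\bfseries Related Work.} Besides the angular tree, we take three ideas from~\cite{KUV13}: splitting the vertices along this tree, rooting it to assign right angles to faces, and counting corners to prove that the Laman condition is necessary.

The closest later work is by Aerts and Felsner~\cite{AF15}. They describe contact systems of grid paths by an orientation and a flow in the angle graph, and they characterize the realizable pairs. Prescribing bends by turn counts goes back to Tamassia~\cite{Tam87}. These general realizability theorems offer another way to get from an angular tree to a drawing, but they have to be proved in turn, and the tree still has to be found. We use instead a single elementary move, the zigzag-eliminating slide of Biedl \emph{et al.}~\cite{BLPS13}, in the form given by van Goethem and Verbeek~\cite{GV18}.

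Fekete, Jord\'an, and Whiteley~\cite{FJW04} showed that planar Laman graphs can be reduced to an edge by contractions. Section~\ref{sec:contraction} proves the version we need, using their idea of tight sets that block a contraction; see also~\cite{AEK15}. Our vertex orders correspond to Bernstein's acyclic orientations without alternating closed trails~\cite{Ber17}, which describe independence in the rank-two skew-symmetric completion matroid, also called the $2$-hyperconnectivity matroid. Crespo Ruiz and Santos~\cite{CS23} deduce from~\cite{FJW04} that planar Laman graphs are bases of this matroid. Thus the existence of such orders, without prescribed first and last vertices, already follows by algebraic and tropical methods. Our contribution is a direct induction for these orders, their use to obtain angular trees, and the face-by-face drawing. The running time analysis uses the path reversals of the pebble game~\cite{LS08}.

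\smallskip
\noindent{\bfseries Results and Organization.} Section~\ref{sec:structures} constructs the vertex order and the angular tree. Section~\ref{sec:L-contact} proves the characterization of proper L-contact graphs, together with the grid size and the quadratic running time. The construction respects any given plane embedding, whether or not its outer face is a triangle. We also recover the characterization of plane Laman graphs by angular trees. None of these proofs relies on a result of the papers cited above.

\section{Combinatorial Structures}\label{sec:structures}

For a graph $G=(V,E)$ and $W\subseteq V$, let $e(W)$ be the number of edges with both ends in $W$. We write $n=|V|$.

\begin{definition}
$G$ is a \emph{Laman graph} if $|E|=2n-3$ and $e(W)\le 2|W|-3$ whenever $|W|\ge2$. A set $W$ with $e(W)=2|W|-3$ is \emph{tight}.
\end{definition}

A Laman graph with $n\ge3$ is $2$-connected. Otherwise its edges would be covered by two sets of size at least two with one common vertex, and there would be at most $2(n+1)-6$ of them.

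\begin{lemma}\label{lem:tight}
Let $X$ and $Y$ be tight sets of a Laman graph with $|X\cap Y|\ge2$. Then $X\cup Y$ and $X\cap Y$ are tight, and no edge joins $X\setminus Y$ to $Y\setminus X$.
\end{lemma}
\begin{proof}
If there are $d$ such edges, then
\[
e(X\cup Y)+e(X\cap Y)=e(X)+e(Y)+d=(2|X\cup Y|-3)+(2|X\cap Y|-3)+d .
\]
The Laman inequalities for $X\cup Y$ and $X\cap Y$ now give all three claims.
\end{proof}

\subsection{Contractible Edges}\label{sec:contraction}

Let $abc$ be a triangle, not necessarily facial, in a Laman graph. To \emph{contract} $ab$ in this triangle, delete $ab$, identify $a$ and $b$, and merge the edges $ac$ and $bc$. The \emph{block} $B(ab,c)$ is the union of all tight sets that contain $a$ and $b$ but not $c$. It is tight by Lemma~\ref{lem:tight}. A triangle has three blocks, one for each edge.

\begin{lemma}\label{lem:contract}
Let $st$ be an edge of a planar Laman graph with $n\ge3$. There is a triangle $abc$ with $ab\ne st$ such that contracting $ab$ gives a planar Laman graph.
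\end{lemma}
\begin{proof}
We first find a block $B(ab,c)=\{a,b\}$. To do so we shrink a tight set $X$ with a distinguished edge $ab$. Initially $X=V$ and $ab=st$. In all later rounds $X=B(ab,c)$ for some triangle $abc$.

Suppose that $|X|\ge3$. Then $X$ induces a planar graph with more than $2|X|-4$ edges, so it contains a triangle $xyz$. Any two blocks of $xyz$ share only one vertex. For instance, the edge $xz$ joins the two set differences of $B(xy,z)$ and $B(yz,x)$, so a second common vertex would contradict Lemma~\ref{lem:tight}. Hence at most one of the three blocks contains both $a$ and $b$. Let $Y$ be any block that does not.

We claim that $Y\subseteq X$. This is clear in the first round. In later rounds, note that $|X\cap Y|\ge2$ and that the vertex $c\notin X$ has a neighbor, $a$ or $b$, in $X\setminus Y$. By Lemma~\ref{lem:tight}, $c\notin Y$ and $X\cup Y$ is tight. Thus $X\cup Y\subseteq B(ab,c)=X$. Moreover $Y\ne X$, since $Y$ misses one of $x,y,z$. We continue with $Y$ and the edge that defines it.

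The process ends with $B(ab,c)=\{a,b\}$. Here $ab\neq st$, because one of $s,t$ was discarded in the first round. Contracting $ab$ gives a planar graph with $2(n-1)-3$ edges. A set $W'$ of at least two vertices that contains the new vertex comes from a set $W\supseteq\{a,b\}$ of size $|W'|+1\ge3$. If $c\in W$, then $W$ loses two edges. If $c\notin W$, then $W$ loses one edge and was not tight. In both cases $e(W')\le2|W|-5=2|W'|-3$, which also excludes parallel edges. All other sets are unaffected.
\end{proof}

\subsection{Forest Orders}\label{sec:orders}

\begin{definition}
The \emph{split graph} of a linear order $<$ on $V$ has two nodes $v^+,v^-$ for each vertex $v$, and an edge $u^+v^-$ for each edge $uv$ of $G$ with $u<v$. If it has no cycle, then $<$ is a \emph{forest order}.
\end{definition}

\begin{theorem}\label{thm:order}
For every edge $st$ of a planar Laman graph $G$ there is a forest order that starts with $s$ and ends with $t$.
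\end{theorem}
\begin{proof}
The case $n=2$ is trivial. For $n\ge3$, take the triangle $abc$ of Lemma~\ref{lem:contract} and contract $ab$ to a vertex $w$. If $s$ or $t$ is one of $a,b$, then $w$ takes over its role. Induction gives a forest order of the smaller graph. Reversing an order only exchanges the signs and the roles of $s$ and $t$, so we may assume $c<w$. In particular $s\notin\{a,b\}$.

We put $a$ and $b$ consecutively in the place of $w$. Whichever comes first, the split graph of $G-ab$ arises from the old forest in two steps. First, $w^-$ is replaced by $a^-$ and $b^-$, which are both joined to $c^+$ and divide the other edges of $w^-$ between them. This leaves a forest, as one sees by rooting the component at $c^+$. Second, $w^+$ is cut into two nodes $a^+$ and $b^+$, which divide its edges between them and therefore lie in different components.

Consequently one of $a^+,b^+$, say $a^+$, lies outside the component of the path $a^-c^+b^-$. We put $a$ before $b$. The one remaining edge $a^+b^-$ then closes no cycle. If $t\in\{a,b\}$, then $w$ was last and both $a^+$ and $b^+$ are isolated, so we are free to choose $b=t$.
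\end{proof}

\subsection{Angular Trees}\label{sec:angular}

Now let $G$ be a $2$-connected plane graph with an edge $st$ on its outer face. The vertices $s$ and $t$ are \emph{special}. An \emph{angle} is a pair consisting of a vertex and an incident face, and $|f|$ denotes the length of the cycle bounding a face $f$.

\begin{definition}[\cite{KUV13}]
An \emph{angular tree} is a set $T$ of angles with the following properties.
\begin{description}
\item[Vertex rule:] $T$ has two angles at each non-special vertex and none at $s$ or $t$.
\item[Face rule:] $T$ has $|f|-2$ angles in each face $f$.
\item[Tree rule:] Read as edges, the angles in $T$ form a tree on the faces and the non-special vertices.
\end{description}
\end{definition}

Suppose that $T$ satisfies the vertex rule. The two chosen angles at a non-special vertex $v$ divide its edges into two intervals. Pull $v$ apart into two nodes, one for each interval, and join them by a new edge, the \emph{link} of $v$. The resulting plane graph $G_T$ has the same faces as $G$, and the link of $v$ separates the faces of its two chosen angles. So $T$ consists of the duals of the links, each subdivided once. Let $H$ be $G_T$ without the links. By the duality of spanning trees,
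\begin{equation}\label{eq:dual}
T\text{ satisfies the tree rule if and only if }H\text{ is a tree.}
\end{equation}

\begin{theorem}\label{thm:angular}
A plane Laman graph with $n\ge 3$ has an angular tree for every choice of the outer edge $st$.
\end{theorem}
\begin{proof}
Take the order of Theorem~\ref{thm:order}. Its split graph is a forest with $2n-3$ edges in which $s^-$ and $t^+$ are isolated. Hence the other $2n-2$ nodes form a tree. In particular, every non-special vertex has both an earlier and a later neighbor.

Let $T$ consist of the angles that lie between an edge to an earlier neighbor and an edge to a later neighbor. Each of the $n-2$ non-special vertices has at least two angles in $T$. Each of the $n-1$ faces has at least two angles outside $T$, namely at its first and its last vertex. This accounts for $2(n-2)+2(n-1)=2|E|$ angles, which is all of them. So the vertex and face rules hold. Now $H$ is the tree of the previous paragraph, and~\eqref{eq:dual} gives the tree rule.
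\end{proof}

\section{L-Contact Representations}\label{sec:L-contact}

An \emph{L-shape} consists of a horizontal and a vertical segment of positive length, its \emph{legs}, joined at a common endpoint, its \emph{bend}. The other two endpoints are its \emph{ends}, and the $90^\circ$ side of the bend is its \emph{right angle}. A \emph{contact} is a point where an end of one shape lies in the interior of a leg of another. An \emph{L-contact representation} of $G$ is a family of L-shapes $\LL(v)$, $v\in V$, that meet only in contacts, with $\LL(u)$ meeting $\LL(v)$ exactly when $uv\in E$. Its \emph{faces} are the components of the complement of its union. Shrinking each shape to a vertex gives a plane embedding of $G$. From now on $n\ge3$.

\begin{definition}[\cite{KUV13}]
An end that is not a contact is \emph{free}. A representation is \emph{proper} if it has at most three free ends, each of them is leftmost, rightmost, topmost, or bottommost among all ends, and each bounded face contains exactly one right angle.
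\end{definition}

\begin{lemma}\label{lem:necessary}
A graph with a proper L-contact representation is a planar Laman graph.
\end{lemma}
\begin{proof}
Let $W$ be a set of at least two shapes with connected union. Let $\varphi$ be the number of ends that are free when only $W$ is drawn, and let $\alpha$ be the number of right angles in the unbounded face of this drawing. Walk counterclockwise around its outside, counting left turns as $+1$ and right turns as $-1$. The total is $4$. A free end contributes $2$, a right angle $-1$, the other side of a bend $+1$, and a change from one shape to another $-1$. Between consecutive changes there is at most one contribution $+1$. Hence
\begin{equation}\label{eq:walk}
4\le 2\varphi-\alpha .
\end{equation}
In particular, every connected family of shapes has a free end.

We claim that there are at most $2|W|-3$ contacts within $W$. Add to $W$ all shapes that lie in its bounded faces. None of them has a free end in the representation, since such an end would not be extreme. So each brings at least two new contacts, and it suffices to prove the claim for the enlarged set. This set is still connected, since a component made of added shapes would have no free end. We call it $W$ again.

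Now $W$ has $2|W|-\varphi$ contacts and hence, by Euler's formula, $|W|-\varphi+1$ bounded faces. These are faces of the whole representation, so each contains exactly one of the $|W|$ right angles. Thus $\alpha=\varphi-1$, and~\eqref{eq:walk} gives $\varphi\ge3$, as claimed.

The bound extends to disconnected sets by summing over components. For $|W|=2$ it shows that contacts correspond bijectively to edges. Finally, there are at least $2n-3$ contacts, because at most three ends are free.
\end{proof}

The next two theorems are the characterizations of~\cite{KUV13}. Both follow from Theorem~\ref{thm:angular}, Lemma~\ref{lem:necessary}, and Theorem~\ref{thm:draw} below, which turns any angular tree into a proper representation.

\begin{theorem}\label{thm:main}
A graph has a proper L-contact representation if and only if it is a planar Laman graph. Every plane embedding of such a graph is realized by a proper representation.
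\end{theorem}

\begin{theorem}\label{thm:char}
Among the $2$-connected plane graphs, those with an angular tree are exactly the Laman graphs.
\end{theorem}

\subsection{Zigzags}\label{sec:zigzags}

Our intermediate drawings are plane graphs made of horizontal and vertical edges, with a vertex at every end, bend, and junction. A \emph{zigzag} is an edge whose two endpoints are bends of degree two that turn in opposite directions.

\begin{lemma}[\cite{BLPS13}]\label{lem:zigzag}
A zigzag can be shrunk to a point, which removes its two bends, while the drawing keeps its plane embedding and all other edges keep their directions.
\end{lemma}
\begin{proof}
By symmetry, let the zigzag join $p=(0,0)$ to $q=(0,h)$, $h>0$, with the adjacent edges leaving $p$ to the left and $q$ to the right. Continuously raise, by a total of $h$, the vertex $p$ and all vertices in
\[
\{(x,y): y>h\}\ \cup\ \{(x,y): x<0,\ y\ge0\}.
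\]
Only the two adjacent edges meet $pq$. Hence every horizontal edge has both or neither of its endpoints raised, and it stays horizontal. On each vertical line, whatever lies above a raised point is raised too, with the single exception of $q$ above $p$. So the order along every vertical line is preserved until $p$ reaches $q$, and nothing else collides.
\end{proof}

\subsection{Construction}\label{sec:construction}

\begin{theorem}\label{thm:draw}
A $2$-connected plane graph $G$ with an angular tree $T$ has a proper L-contact representation with the same embedding. All bends and contacts lie in $\{1,\dots,n\}^2$, and the whole representation fits in a square of side $n$.
\end{theorem}
\begin{proof}
Up to reflection, the outer face lies to the right of the edge from $s$ to $t$. We draw $G_T$ in three steps; Fig.~\ref{fig:example} shows an example of the result.

\medskip\noindent
\textit{(1) Draw the tree $H$.} Start with a rectangle $R$. Its bottom side represents $s$, its right side represents $t$, and their common corner represents the edge $st$. By~\eqref{eq:dual}, $H$ is a tree, and we root it at this edge. Parents first, draw each further node as a short segment inside $R$ that starts at an interior point of its parent's segment, is perpendicular to it, and touches nothing else. Call the other endpoint its \emph{tip}. We may attach children anywhere on either side of such a segment. So we can make the cyclic order around each segment agree with $G_T$, the tip standing for the link. The children of $s$ and $t$ are attached, in their given order, on the inside of $R$.

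\medskip\noindent
\textit{(2) Draw the links.} Root $T$ at the outer face. Then each inner face $f$ has a parent vertex, whose link we denote by $\ell_f$. Every link arises exactly once in this way. We treat the inner faces from the leaves of $T$ towards the root, and draw $\ell_f$ between its two tips \emph{with exactly one bend, whose right angle lies in $f$}.

When we reach $f$, its other $|f|-3$ links have already been drawn, each with one bend whose right angle lies outside $f$. So the boundary of $f$ without $\ell_f$ is present as a path $P$ between two tips. Since the cyclic orders agree with $G_T$, nothing is attached to $P$ on the side of $f$. Join the tips by a rectilinear path $\ell_f$ that runs closely along this side of $P$. The thin strip between the two paths becomes the face $f$.

Walk counterclockwise around this strip. Each of the $|f|$ edges of $G$ on $f$ gives a left turn, where we change from a segment to a perpendicular one. Each of the $|f|-3$ earlier links gives a right turn. All other turns belong to $\ell_f$. Therefore, along $\ell_f$,
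\[
\#\text{left turns}-\#\text{right turns}\;=\;4-|f|+(|f|-3)\;=\;1 .
\]
As long as $\ell_f$ has more than one bend, it thus has two consecutive bends of opposite directions. They form a zigzag, since nothing is attached to $\ell_f$, and Lemma~\ref{lem:zigzag} removes them without changing any other angle. In the end a single left turn remains, as required.

Once all faces are treated, the two segments and the link of each non-special vertex form an L-shape, both of whose ends are contacts. Each inner face contains the right angle of exactly one of these shapes. Moreover, $R$ is still a rectangle enclosing them.

\medskip\noindent
\textit{(3) Move to the grid.} Counting the sides of $R$, there are $n$ vertical and $n$ horizontal segments. Parallel ones are disjoint, so after slight shifts, with the incident ends and bends following, no two are collinear. An increasing change of each coordinate puts them on the lines $x=1,\dots,n$ and $y=1,\dots,n$. Now $R=[1,n]^2$. Replace its boundary by the two paths
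\[
\LL(s):\ (1,2),\,(1,1),\,(n,1)\qquad\text{and}\qquad \LL(t):\ (n,0),\,(n,n),\,(n+1,n).
\]
This keeps all contacts and all inner faces of $G$, and it realizes $st$ by a contact at $(n,1)$. Both new right angles lie in the unbounded face. The only free ends are $(1,2)$, $(n,0)$, and $(n+1,n)$. The first is the unique leftmost end, the second the unique bottommost, and the third the unique topmost and rightmost. So the representation is proper.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.6]
\begin{scope}[every node/.style={circle,draw,inner sep=0pt,minimum size=4.5mm}]
\node (s) at (0,0.5) {$s$};
\node (t) at (6,0.5) {$t$};
\node (r) at (3,5.7) {$r$};
\node (a) at (2,1.6) {$a$};
\node (b) at (4,1.6) {$b$};
\node (c) at (3,3.4) {$c$};
\end{scope}
\foreach \u/\v in {s/t,s/r,r/t,s/a,b/t,c/r,a/b,c/b,a/c}
  \draw[->,>=stealth] (\u) -- (\v);
\begin{scope}[xshift=9cm]
\draw[gray!30] (1,1) grid (6,6);
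\draw[very thick] (1,2)--(1,1)--(6,1);
\draw[very thick,gray] (6,0)--(6,6)--(7,6);
\draw[very thick,red] (2,1)--(2,5)--(6,5);
\draw[very thick,blue] (3,2)--(3,4)--(6,4);
\draw[very thick,orange] (5,1)--(5,3)--(3,3);
\draw[very thick,green!50!black] (4,3)--(4,2)--(2,2);
\node at (0.7,0.7) {$s$};
\node at (5.7,6.3) {$t$};
\node at (1.7,5.3) {$r$};
\node at (2.7,4.3) {$b$};
\node at (5.3,3.3) {$a$};
\node at (4.3,1.7) {$c$};
\end{scope}
\end{tikzpicture}
\caption{The prism with the forest order $s<a<c<r<b<t$, and its representation. The node $v^+$ becomes the horizontal leg of $\LL(v)$, and $v^-$ becomes the vertical leg.}
\label{fig:example}
\end{figure}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:char}. It remains to bound the running time.

\begin{theorem}\label{thm:time}
For a plane Laman graph $G$, the representation of Theorem~\ref{thm:draw} can be computed in $\mathcal{O}(n^2)$ time.
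\end{theorem}
\begin{proof}
\textit{Orientations.} We maintain an auxiliary orientation, unrelated to the vertex order, with all out-degrees at most two. Suppose that a subgraph of $G-ab$ is oriented in this way, where $ab\in E$. We can \emph{clear} $ab$, that is, make the out-degrees of $a$ and $b$ zero, in time linear in the size of the subgraph. Indeed, suppose that $a$ or $b$ has an outgoing edge, and let $W$ be the set reachable from $\{a,b\}$. Some vertex of $W\setminus\{a,b\}$ has out-degree below two, since otherwise, counting $ab$, we would have $e(W)\ge2(|W|-2)+2$. Reverse a shortest directed path from $\{a,b\}$ to such a vertex. At most four reversals are needed.

The initial orientation is built in $\mathcal{O}(n^2)$ time by clearing and inserting the edges one by one. It is passed on to a contracted graph by removing and clearing the edge to be contracted.

\smallskip\noindent
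\textit{Contractions.} A round in the proof of Lemma~\ref{lem:contract} takes $\mathcal{O}(|X|)$ time if we work on a copy of the oriented subgraph induced by $X$. To find a triangle $xyz$, test the at most $4|X|$ directed paths of length two; every triangle contains one. Next remove and clear $xy$. As $2|X|-4$ edges remain, all vertices of $X\setminus\{x,y\}$ now have out-degree two. So a subset of $X$ containing $x$ and $y$ is tight exactly when no edge of the copy leaves it. By Lemma~\ref{lem:tight}, $B(xy,z)\cap X$ is the largest such subset avoiding $z$, and hence it consists of the vertices that cannot reach $z$. The other two blocks are treated likewise.

At least two of the three blocks do not contain both $a$ and $b$. We showed that these lie inside $X$, so we have computed them in full. They share just one vertex, so the smaller has at most $(|X|+1)/2$ vertices, and we continue with it. All rounds together therefore take $\mathcal{O}(n)$ time. Undoing a contraction in Theorem~\ref{thm:order} takes one search of the split graph. Thus the order, and with it $T$, is found in $\mathcal{O}(n^2)$ time.

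\smallskip\noindent
\textit{Drawing.} The link $\ell_f$ starts with $\mathcal{O}(|f|)$ bends. So the drawing always has size $\mathcal{O}(n)$, and altogether there are $\mathcal{O}(n)$ insertions of segments or links and removals of zigzags. Before each insertion we scale by a constant to make room. After each operation we replace the coordinates by their ranks, using bucket sort. Then all coordinates are integers of magnitude $\mathcal{O}(n)$, and each operation takes $\mathcal{O}(n)$ time. Step~(3) is one more bucket sort, with ties broken arbitrarily.
\end{proof}

\begin{remark}
It is also shown in~\cite{KUV13} that linear time suffices once $T$ is given. This refinement follows from our construction and standard orthogonal compaction~\cite{Tam87}, \cite[Chapter~5]{DETT99}: given the embedding and the angles of a connected plane drawing with $N$ vertices and axis-parallel edges, one can compute in $\mathcal{O}(N)$ time a drawing with the same embedding and angles and with integer coordinates of magnitude $\mathcal{O}(N)$. The angles at the end of Step~(2) can be read off the rooted trees $H$ and $T$ in linear time. So compaction can replace the execution of Steps~(1) and~(2), and Step~(3) is already linear.
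\end{remark}

\section{Future Work and Open Problems}

We obtained L-contact representations of planar Laman graphs from a vertex order and one turn count per face. Two questions arise from this proof.
\begin{enumerate}
\item Planar Laman graphs can be recognized in $\mathcal{O}(n\log^3n)$ time~\cite{RSS19}. Can a forest order from $s$ to $t$ be found equally fast? By the remark above, the same bound would then hold for L-contact representations.
\item Theorem~\ref{thm:order} uses planarity only to find triangles in the tight sets of the successive contractions. Which other classes of Laman graphs admit a similarly simple construction of forest orders?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AF15}
N.~Aerts and S.~Felsner.
Vertex contact representations of paths on a grid.
\emph{J. Graph Algorithms Appl.}, 19(3):817--849, 2015.

\bibitem{AEK15}
M.~J. Alam, D.~Eppstein, M.~Kaufmann, S.~G. Kobourov, S.~Pupyrev, A.~Schulz, and T.~Ueckerdt.
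Contact representations of sparse planar graphs.
arXiv:1501.00318, 2015.

\bibitem{Ber17}
D.~I. Bernstein.
Completion of tree metrics and rank 2 matrices.
\emph{Linear Algebra Appl.}, 533:1--13, 2017. arXiv:1612.06797.

\bibitem{BLPS13}
T.~Biedl, A.~Lubiw, M.~Petrick, and M.~Spriggs.
Morphing orthogonal planar graph drawings.
\emph{ACM Trans. Algorithms}, 9(4), 2013.

\bibitem{CS23}
L.~Crespo Ruiz and F.~Santos.
Bar-and-joint rigidity on the moment curve coincides with cofactor rigidity on a conic.
arXiv:2106.08923, 2021.

\bibitem{DETT99}
G.~Di Battista, P.~Eades, R.~Tamassia, and I.~G. Tollis.
\emph{Graph Drawing: Algorithms for the Visualization of Graphs}.
Prentice Hall, 1999.

\bibitem{FJW04}
Z.~Fekete, T.~Jord\'an, and W.~Whiteley.
An inductive construction for plane Laman graphs via vertex splitting.
In \emph{Proc. 12th European Symposium on Algorithms (ESA)}, 2004.

\bibitem{GV18}
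A.~van Goethem and K.~Verbeek.
Optimal morphs of planar orthogonal drawings.
In \emph{Proc. 34th Symposium on Computational Geometry (SoCG)}, 2018. arXiv:1801.02455.

\bibitem{KUV13}
S.~Kobourov, T.~Ueckerdt, and K.~Verbeek.
Combinatorial and geometric properties of planar Laman graphs.
In \emph{Proc. 24th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2013. arXiv:1209.6506.

\bibitem{LS08}
A.~Lee and I.~Streinu.
Pebble game algorithms and sparse graphs.
\emph{Discrete Math.}, 308(8):1425--1437, 2008.

\bibitem{RSS19}
J.~Rollin, L.~Schlipf, and A.~Schulz.
Recognizing planar Laman graphs.
In \emph{Proc. 27th European Symposium on Algorithms (ESA)}, pages 79:1--79:12, 2019.

\bibitem{Tam87}
R.~Tamassia.
On embedding a graph in the grid with the minimum number of bends.
\emph{SIAM J. Comput.}, 16(3):421--444, 1987.

\end{thebibliography}

\end{document}
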